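\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{keyestimate}{Key Estimate}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
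\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbf R}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\midd}{\binom{d}{\lfloor d/2\rfloor}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Hilbert functions of Du Bois and $F$-pure singularities]{Hilbert functions and Koszul homology of\\ Du Bois and $F$-pure singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that only finitely many Hilbert functions occur among equidimensional Du Bois or $F$-pure local rings of given dimension $d$ and multiplicity $e$. Srinivas and Trivedi proved the corresponding statement for Cohen--Macaulay rings, and it is false for local domains in general. We assume nothing about the depth or the non-Cohen--Macaulay locus, so the result covers all log canonical singularities. We also find the optimal form of Abhyankar's inequality for these rings: the embedding dimension is at most $d+\binom{d}{\lfloor d/2\rfloor}(e-1)$. More generally, we determine the largest possible length of each Koszul homology module of a system of parameters of given multiplicity.
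\end{abstract}

\maketitle

\section{Introduction}

Kleiman proved that reduced equidimensional standard graded algebras of given dimension and multiplicity, over an algebraically closed field, have only finitely many Hilbert functions \cite{Kle71}. The local analog is false. Abhyankar constructed local domains of fixed dimension and multiplicity whose embedding dimension is arbitrarily large \cite{Abh67}. For a Cohen--Macaulay local ring $R$ of dimension $d$, however, he showed that $\edim R\le d+e(R)-1$, and Srinivas and Trivedi proved that Kleiman's theorem does hold for such rings \cite{ST97}. Later extensions of their theorem require further data, such as the lengths of the lower local cohomology modules \cite{Tri01} or an extended degree \cite{DGV98,RTV03}.

This leaves the problem of finding natural classes of singularities, not necessarily Cohen--Macaulay, for which the dimension and the multiplicity suffice. We solve it for Du Bois and for $F$-pure singularities. The first class contains all log canonical and semi-log canonical singularities \cite{KK10}, \cite[Chapter 6]{Kol13}. In what follows, Du Bois rings are essentially of finite type over $\mathbb C$, $F$-pure rings are $F$-finite, and $d\geq1$. Everything rests on the following estimate.

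\begin{keyestimate}[Theorem \ref{thm.sections}]
Let $(R,\m)$ be an equidimensional Du Bois or $F$-pure local ring of dimension $d$ with infinite residue field, and let $\q$ be a parameter ideal. For general generators $x_1,\dots,x_d$ of $\q\widehat R$ and every $r<d$,
\[
\ell\Big(H^0_\m\big(\widehat R/(x_1,\dots,x_r)\big)\Big)\le \midd\,\big(e(\q)-1\big).
\]
\end{keyestimate}

The sections $R/(x_1,\dots,x_r)$ pass through the closed point, so they need not be Du Bois or $F$-pure, or even reduced. For this reason we treat all of them at once, on a single blowup of $\Spec R$. Our main application is the finiteness theorem.

\begin{theoremA}[Theorem \ref{thm.finite}]
Fix $d$ and $e$. Only finitely many functions $n\mapsto\ell(I^n/I^{n+1})$ arise from pairs $(R,I)$ in which $(R,\m)$ is an equidimensional Du Bois or $F$-pure local ring of dimension $d$ and $I$ is an $\m$-primary ideal with $e(I)\le e$.
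\end{theoremA}

The finite set does not depend on the characteristic or on the residue field. The closest earlier results concern rings that are Cohen--Macaulay on the punctured spectrum. Such Du Bois or $F$-pure rings are Buchsbaum \cite{Ma15,BMS18}. An inequality of Goto \cite{Got83} then bounds their lower local cohomology in terms of the multiplicity, and \cite{Tri01} applies. As far as we know, the general case was open even for log canonical singularities and $I=\m$.

Next we give the optimal form of Abhyankar's inequality. Write $\mu(I)$ for the minimal number of generators of $I$.

\begin{theoremB}[Corollary \ref{cor.abhyankar}, Example \ref{ex.sharp}]
Let $(R,\m)$ be an equidimensional Du Bois or $F$-pure local ring of dimension $d$. Every $\m$-primary ideal $I$ satisfies
\[
\ell(R/I)+\mu(I)\le d+1+\midd\,\big(e(I)-1\big).
\]
In particular $\edim R\le d+\midd\,(e(R)-1)$. Equality occurs for every dimension, multiplicity and characteristic.
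\end{theoremB}

St\"uckrad and Vogel conjectured that $\ell(R/I)/e(I)$ is bounded as $I$ varies in a fixed formally equidimensional local ring. This was proved in \cite{KMQSY19}, with a bound that depends on the ring. By Theorem B the single constant $\midd$ serves for all our rings of dimension $d$, and no smaller constant does.

Theorem B follows from the case $i=0$ of our last result.

\begin{theoremC}[Theorem \ref{thm.koszul}, Example \ref{ex.sharp}]
Let $R$ be as in Theorem B and let $\underline x$ be a system of parameters of multiplicity $e$. Then $\ell(H_0(\underline x;R))\le 1+\midd(e-1)$, and for $i\geq1$
\[
\ell\big(H_i(\underline x;R)\big)\le (e-1)\max_{1\le j\le d}\binom{i+j-1}{i}\binom{d}{i+j}.
\]
Each of these bounds is attained for all $d$ and $e$.
\end{theoremC}

Our method is related to the Brian\c con--Skoda containment $\overline{\q^{d+1}}\subseteq\q$, which is known for these rings; see \cite{HW15,MMRS25}. Containments of this type give bounds in the opposite direction, on the multiplicity in terms of the embedding dimension \cite{HW15,Shi17}. Combined with the inequality $\ell(R/\overline I)\le e(I)$ of \cite{MQS20}, it also gives the weaker estimate $\ell(R/\q)\le (d+1)^de(\q)$. We need a finer containment (Lemma \ref{lem.skoda}), in which the required order of vanishing increases along a flag of linear sections. The use of exact Koszul-type complexes on a blowup goes back to Lipman and Teissier \cite{LT81}; see also \cite{LL07}. It is combined with the splitting properties of Du Bois and $F$-pure rings in \cite{MMRS25}. To count initial forms we adapt Green's proof of his hyperplane restriction theorem \cite{Gre89}. The practice of reading forms of degree $j$ on a general linear space of codimension $j-1$ comes from symmetric algebraic shifting \cite{Kal02}.

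\section{Preliminaries}

All rings are commutative and Noetherian. We write $\ell$ for length, $e(I)$ for Hilbert--Samuel multiplicity and $\overline I$ for integral closure. Over an infinite field, a \emph{general} linear form or linear subspace is one chosen in a suitable dense Zariski open set.

\subsection{Du Bois and $F$-pure singularities}

A scheme $X$ essentially of finite type over $\mathbb C$ is \emph{Du Bois} if the natural map $\cO_X\to\DB X$ is a quasi-isomorphism. We refer to \cite{DB81} and \cite[Chapter 6]{Kol13} for this complex and for the following facts. Let $\pi\colon Y\to X$ be proper and an isomorphism over the complement of a reduced closed subscheme $Z$, and put $E=\pi^{-1}(Z)_{\mathrm{red}}$. Then there is an exact triangle
\begin{equation}\label{eq.triangle}
\DB X\longrightarrow \bR\pi_*\DB Y\oplus\DB Z\longrightarrow \bR\pi_*\DB E\xrightarrow{+1}.
\end{equation}
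Equivalently, $\DB{X,Z}\simeq\bR\pi_*\DB{Y,E}$, where $\DB{X,Z}$ is the fiber of $\DB X\to\DB Z$. The ideal sheaf of $Z$ maps naturally to $\DB{X,Z}$, and this map is a quasi-isomorphism if $X$ and $Z$ are Du Bois.

An $F$-finite ring $R$ of characteristic $p>0$ is \emph{$F$-pure} if the Frobenius map $R\to F_*R$ splits. With our conventions, Du Bois rings and $F$-pure rings are reduced and excellent. The next lemma is the only other property of these rings that we use.

Let $\q$ be an $\m$-primary ideal in a reduced excellent local ring $(R,\m)$ of positive dimension. By a theorem of Rees, $\bigoplus_n\overline{\q^n}$ is a finite module over $\bigoplus_n\q^n$ \cite[Section 9.2]{HS06}. Put
\begin{equation}\label{eq.Y}
Y=\Proj\bigoplus_{n\geq0}\overline{\q^n},\qquad \cJ=\sqrt{\q\cO_Y}.
\end{equation}
The map $Y\to\Spec R$ is projective and is an isomorphism over the punctured spectrum.

\begin{lemma}\label{lem.split}
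If $R$ is Du Bois or $F$-pure, there is a morphism $\sigma\colon\bR\Gamma(Y,\cJ)\to R$ in the derived category of $R$ whose composition with $\m\to\bR\Gamma(Y,\cJ)$ is the inclusion $\m\subseteq R$.
\end{lemma}

\begin{proof}
Suppose $R$ is Du Bois. Let $Z$ be the closed point of $X=\Spec R$, so that $\cJ$ is the ideal of $E$. Take $\sigma$ to be
\[
\bR\Gamma(Y,\cJ)\longrightarrow\bR\Gamma(Y,\DB{Y,E})\simeq\DB{X,Z}\simeq\m\subseteq R.
\]
The resulting homomorphism $\m\to R$ agrees with the inclusion on the punctured spectrum. As $H^0_\m(R)=0$, it is the inclusion.

Suppose $R$ is $F$-pure. By Serre's theorems we may choose $n$ with $\bR\Gamma(Y,\q^n\cO_Y)=\overline{\q^n}$. Choose $a$ with $\cJ^{p^a}\subseteq\q^n\cO_Y$. Taking $p^a$-th powers gives a map $\cJ\to F^a_*(\q^n\cO_Y)$, and hence a map $\bR\Gamma(Y,\cJ)\to F^a_*\overline{\q^n}\subseteq F^a_*R$. Compose it with a splitting of $R\to F^a_*R$.
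\end{proof}

\subsection{Restricting sections to hyperplanes}

Let $k$ be an infinite field.

\begin{definition}
A coherent sheaf $\cE$ on $\bP^n_k$ is \emph{nonpositive} if it is torsion-free and $H^0(L,\cE(-1)|_L)=0$ for a general line $L$. For $n=0$ there is no condition.
\end{definition}

Let $\cE$ be nonpositive and $n\geq1$. Then $H^0(\cE(-1))=0$, since a section that vanishes on a general line vanishes generically. For a general hyperplane $H$, the sheaf $\cE|_H$ is nonpositive of the same rank. To see that it is torsion-free, embed $\cE$ in a vector bundle and choose $H$ to contain no associated point of the cokernel. The condition on lines holds because a general line in a general hyperplane is a general line.

For a subspace $V\subseteq H^0(\cE(j))$ and a linear subspace $\Lambda\subseteq\bP^n$, let $V|_\Lambda$ be the image of $V$ in $H^0(\Lambda,\cE(j)|_\Lambda)$. The proof of the next lemma follows the double induction of \cite{Gre89}.

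\begin{lemma}\label{lem.green}
Let $\cE$ be nonpositive on $\bP^n$ with $n\geq1$, let $j\geq0$, and let $V\subseteq H^0(\cE(j))$ be a subspace. For a general hyperplane $H$ we have $\dim V|_H\geq\frac{n}{n+j}\dim V$, that is,
\[
\frac{\dim V|_H}{\binom{n-1+j}{j}}\geq\frac{\dim V}{\binom{n+j}{j}}.
\]
\end{lemma}

\begin{proof}
We use induction on $n+j$. Let $h$ be an equation of $H$ and put
\[
V'=\{w\in H^0(\cE(j-1)): hw\in V\}.
\]
Then $\dim V|_H=\dim V-\dim V'$. Since $\dim V'$ is upper semicontinuous in $h$, the number $\dim V|_H$ takes its maximum value $r$ for general $H$. If $j=0$ then $V'=0$, and we are done.

Let $j\geq1$. Fix a general $H$, and then choose a second general hyperplane $H'$. Multiplication by $h$ is injective on $\cE|_{H'}$, and it sends $V'|_{H'}$ into the kernel of $V|_{H'}\to V|_{H\cap H'}$. Apply the induction hypothesis to $V'$ on $\bP^n$ and to $V|_H$ on $H$. This gives
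\[
r\geq\dim V'|_{H'}+\dim V|_{H\cap H'}\geq\frac{n}{n+j-1}(\dim V-r)+\frac{n-1}{n+j-1}\,r.
\]
For $n=1$ the second terms are zero and need no induction. Rearranging yields $(n+j)r\geq n\dim V$.
\end{proof}

\section{The normalized blowup of a parameter ideal}

Our theorems concern lengths, multiplicities and numbers of generators. These do not change when $R$ is replaced by $R[T]_{\m R[T]}$ or by its completion. The first operation is needed only for a finite residue field, and it preserves $F$-purity and equidimensionality. So we may work in the following setting.

\begin{setting}\label{setting}
Let $(R,\m)$ be the completion of an equidimensional Du Bois or $F$-pure local ring of dimension $d\geq1$ with infinite residue field. By excellence, $R$ is reduced and equidimensional. Let $\q$ be a parameter ideal, put $e=e(\q)$, and define $Y$ and $\cJ$ by \eqref{eq.Y}. Integral closure of $\m$-primary ideals commutes with completion, and so does the formation of $Y$ and $\cJ$. By flat base change, the conclusion of Lemma \ref{lem.split} holds for $R$.

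Fix a coefficient field $k$; in positive characteristic it is $F$-finite. Let $U$ be the $k$-span of $d$ generators of $\q$, and let $(P,\n)\subseteq R$ be the power series ring over $k$ in these generators. Then $R$ is a finite torsion-free $P$-module of rank $e$. Let $B$ be the blowup of $\Spec P$ at $\n$. Its exceptional divisor is $\bP=\bP^{d-1}_k$, with ideal $\cO_B(1)=\n\cO_B$. There is a finite map $f\colon Y\to B$. Put
\[
\cM=(f_*\cJ)(-1),\qquad \cE=\cM/\cM(1)=\cM|_{\bP}.
\]
We regard the sheaves $\cM(j)=\n^j\cM$ as subsheaves of the constant sheaf given by the total ring of fractions of $R$. Then $R\subseteq H^0(\cM)$ and $R\cap H^0(\cM(1))=\m$.
\end{setting}

\begin{lemma}\label{lem.nonpositive}
The sheaf $\cE$ on $\bP$ is nonpositive of rank $e$.
\end{lemma}

\begin{proof}
The sheaf $\cM$ is torsion-free of rank $e$ on $B$, so it is free at the generic point of $\bP$. Hence $\cE$ has rank $e$.

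Let $\Spec A\subseteq Y$ be the standard chart on which an element $t\in U$ generates $\q\cO_Y$. Then $A$ is integrally closed in $A[1/t]$. As in the proof of Serre's criterion, it follows that $A_\p$ is a discrete valuation ring for every associated prime $\p$ of $tA$, and that $A$ consists of the elements of $A[1/t]$ on which all these valuations are nonnegative. By going down, each such $\p$ lies over the generic point of $\bP$.

Normalize these finitely many valuations of $Y$ to take the value $1$ on $\q$, and choose $N$ so that their value groups lie in $\frac1N\mathbb Z$. For $s\in\frac1N\mathbb Z$, let $\cO^s$ be the coherent sheaf on $B$ whose sections on a chart are the elements of $A[1/t]$ of value at least $s$ at every $\p$. Put $\cG^s=\cO^s/\cO^{s+1/N}$. Each $\cG^s$ is a torsion-free sheaf on $\bP$, and $\cG^{s+1}=\cG^s(1)$. Since $f_*\cJ=\cO^{1/N}$, the sheaf $\cE$ has a filtration with quotients $\cG^s$ for $-1<s\le0$. So $\cE$ is torsion-free. It remains to show, when $d\geq2$, that $H^0(\cG^s|_L)=0$ for a general line $L$ and $-2<s\le-1$.

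The sum $\cG=\bigoplus_s\cG^s$ is a finite torsion-free algebra over $\cS=\bigoplus_{n\in\mathbb Z}\cO_\bP(n)$, whose relative spectrum is $\mathbb A^d\setminus\{0\}$. It is reduced, because the filtration is defined by valuations. Its generic fiber is therefore a product of finite field extensions. In characteristic zero put $q=1$. In characteristic $p$ let $q$ be a large power of $p$. In both cases, the graded $\cS$-subalgebra $\cA=\bigoplus_s\cA^s$ generated by the $q$-th powers in $\cG$ is generically \'etale over $\cS$.

A torsion-free sheaf on $\bP$ is locally free in codimension one. Hence all $\cG^s$ and $\cA^s$ are locally free along a general line $L$, there being only finitely many of them up to twist. The cone over $L$ also meets the locus over which $\cA$ is \'etale. So $\cA|_L$ is flat and generically \'etale over $\cS|_L$, and is thus reduced. If $s<0$ and $z\in H^0(\cA^s|_L)$, then $z^{Nm}\in H^0(\cA^0|_L(sNm))=0$ for $m\gg0$. Therefore
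\begin{equation}\label{eq.negative}
H^0(\cA^s|_L)=0\quad\text{for all }s<0.
\end{equation}
In characteristic zero $\cA=\cG$, and the proof is complete.

In characteristic $p$, let $F$ be the $q$-th power Frobenius of $\bP$, which is finite. Taking $q$-th powers gives an injection of coherent sheaves $\cG^s\to F_*\cA^{qs}$. For the finitely many $s$ in question, a general $L$ meets the locus where the cokernel is locally free. The restriction
\[
\cG^s|_L\longrightarrow (F_*\cA^{qs})|_L=F_*\big(\cA^{qs}\otimes\cO_\bP/\mathcal I_L^{[q]}\big)
\]
is then injective at the generic point of $L$. Its source is locally free, so it is injective. Monomials in the linear equations of $L$ filter $\cO_\bP/\mathcal I_L^{[q]}$ with quotients $\cO_L(-m)$, $m\geq0$. So $\cA^{qs}\otimes\cO_\bP/\mathcal I_L^{[q]}$ is filtered by the sheaves $\cA^{qs-m}|_L$, which have no sections by \eqref{eq.negative}.
\end{proof}

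We now choose a basis $x_1,\dots,x_d$ of $U$ one element at a time, each in a dense open subset of $U$ that may depend on the earlier choices. We call such a basis \emph{general}, and we will shrink these open sets finitely many times. Let $\xi_i$ denote $x_i$ viewed as a section of $\cO_B(1)$. Put
\[
\Lambda_j=\{\xi_1=\dots=\xi_{j-1}=0\}\subseteq\bP.
\]
Thus $\Lambda_0=\Lambda_1=\bP$, $\Lambda_j\cong\bP^{d-j}$ for $1\le j\le d$, and $\Lambda_{d+1}=\emptyset$. By Lemma \ref{lem.nonpositive}, $\cE|_{\Lambda_j}$ is nonpositive of rank $e$ for $j\le d$.

For local computations we fix a closed point of $B$; it lies on $\bP$. Let $M$ be the stalk of $\cM$ there, and let $t\in U$ generate $\cO_B(1)$ at this point. We identify $\xi_i$ with $x_i/t$. Since each $\cE|_{\Lambda_j}$ is torsion-free, $t,\xi_1,\dots,\xi_d$ is a weakly regular sequence on $M$. Regular sequences in the maximal ideal may be permuted, and $M/(\xi_1,\dots,\xi_r)M=0$ as soon as one of $\xi_1,\dots,\xi_r$ is a unit. It follows that for $0\le r\le d$
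\begin{equation}\label{eq.regular}
t\ \text{ and (if $r<d$) }\ \xi_{r+1}\ \text{ act injectively on }\ M/(\xi_1,\dots,\xi_r)M.
\end{equation}

For $r\le d$ define
\[
\cK_r=\sum_{i=1}^r x_i\,\cM(i),\qquad\text{with stalk }\ \sum_{i=1}^r t^{i+1}\xi_iM.
\]
In particular $\cK_r=0$ for $r\le0$. Here is the containment of Brian\c con--Skoda type that we need.

\begin{lemma}\label{lem.skoda}
For $1\le r\le d$ we have $R\cap H^0(B,\cK_r)\subseteq(x_1,\dots,x_r)R$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex of $x_1,\dots,x_r$ over $P$, with basis $\epsilon_\alpha$ indexed by the subsets $\alpha\subseteq\{1,\dots,r\}$. Define $T^r\subseteq K\otimes\cM(1)$ by
\[
T^r_0=\cK_r,\qquad T^r_n=\bigoplus_{|\alpha|=n}\cM(\max\alpha-n+1)\,\epsilon_\alpha\quad(n\geq1).
\]
These are subsheaves because $\max\alpha\geq|\alpha|$. They form a subcomplex because $x_i\cM(a)\subseteq\cM(a+1)$.

We claim that $T^r$ is exact. As $T^0=0$, it suffices to prove that $T^r/T^{r-1}$ is exact. In positive degrees this quotient consists of the summands with $\max\alpha=r$. Pass to a stalk and identify each $t^aM$ with $M$. The quotient becomes the Koszul complex of $\xi_1,\dots,\xi_{r-1}$ on $M$, shifted by one and augmented by the surjection
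\[
M\longrightarrow\cK_r/\cK_{r-1},\qquad m\longmapsto t^{r+1}\xi_rm.
\]
That Koszul complex is acyclic by \eqref{eq.regular}. The kernel of the augmentation contains $(\xi_1,\dots,\xi_{r-1})M$. It is no larger, by \eqref{eq.regular} and because the stalk of $\cK_{r-1}$ lies in $(\xi_1,\dots,\xi_{r-1})M$. This proves the claim.

Now let $z\in R\cap H^0(\cK_r)$, so $z\in\m$. By Lemma \ref{lem.split}, the composition
\[
H_0(K\otimes\m)\longrightarrow\mathbb H^0\big(B,K\otimes\cM(1)\big)=H_0\big(K\otimes\bR\Gamma(Y,\cJ)\big)\xrightarrow{\ \sigma\ }R/(x_1,\dots,x_r)R
\]
sends the class of $z$ to the class of $z$. Its image in the middle group comes from $\mathbb H^0(B,T^r)=0$. Hence $z\in(x_1,\dots,x_r)R$.
\end{proof}

\section{Applications to Koszul homology and embedding dimension}

\subsection{Torsion in general sections}

For $1\le j\le r\le d$ put
\begin{equation}\label{eq.c}
c_{j,r}=\binom dj-\binom{d-r-1+j}{j}=\sum_{i=j}^r\binom{d-i+j-1}{j-1}.
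\end{equation}
The second equality is a telescoping sum. Note that $c_{j,r}\le c_{j,d}=\binom dj$.

\begin{theorem}\label{thm.sections}
In Setting \ref{setting}, let $x_1,\dots,x_d$ be a general basis of $U$. Put $Q_r=(x_1,\dots,x_r)R$ and $\widetilde Q_r=\m\cap(Q_r:\m^\infty)$. There are rational numbers $\gamma_1,\dots,\gamma_d\geq0$ with $\sum_j\gamma_j\le e-1$ such that
\[
\ell(\widetilde Q_r/Q_r)\le\sum_{j=1}^r\gamma_j\,c_{j,r}\le\midd(e-1)\qquad\text{for }1\le r\le d.
\]
Here $\widetilde Q_r/Q_r=H^0_\m(R/Q_r)$ for $r<d$, and $\widetilde Q_d/Q_d=\m/\q$.
\end{theorem}

\begin{proof}
\emph{Step 1: initial forms.} For $0\le j\le d+1$ put
\[
\cN_j=\cM(j)+\cK_{j-1},\qquad N_j=R\cap H^0(\cN_j).
\]
Thus $N_0=R$ and $N_1=\m$. Let $j\le d$. Then $\cN_{j+1}=\cM(j+1)+\cK_{j-1}\subseteq\cN_j$. By \eqref{eq.regular}, the stalk of $\cM(j)\cap\cK_{j-1}$ lies in
\[
t^jM\cap(\xi_1,\dots,\xi_{j-1})M=t^j(\xi_1,\dots,\xi_{j-1})M,
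\]
and the reverse inclusion is clear. Therefore $\cN_j/\cN_{j+1}=\cE(j)|_{\Lambda_j}$. We obtain a $k$-linear map
\[
\ini_j\colon N_j\longrightarrow H^0(\Lambda_j,\cE(j)|_{\Lambda_j})
\]
with kernel $N_{j+1}$. Let $V_j$ be its image. Explicitly, if locally $z=t^jm+\kappa$ with $m\in M$ and $\kappa\in\cK_{j-1}$, then $\ini_j(z)$ is the class of $t^jm$. This description shows that
\begin{equation}\label{eq.mult}
x_iz\in N_j\quad\text{and}\quad\ini_j(x_iz)=\xi_i\cdot\ini_{j-1}(z)|_{\Lambda_j}\qquad\text{for }z\in N_{j-1}.
\end{equation}

\emph{Step 2: densities.} Put $\rho_j=\dim V_j/\binom dj$. We have $\rho_0=1$. We also have $\rho_d\le e$, because $\Lambda_d$ is a point and $\cE|_{\Lambda_d}$ has rank $e$.

The space $V_j$ depends only on $x_1,\dots,x_{j-1}$. So when we choose $x_i$ for $1\le i\le d-1$, the spaces $V_0,\dots,V_i$ are already defined. We may therefore require that the hyperplane $\Lambda_{i+1}\subseteq\Lambda_i$ satisfy Lemma \ref{lem.green} for each $V_j|_{\Lambda_i}$ with $j\le i$. It follows that
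\begin{equation}\label{eq.density}
\dim V_j|_{\Lambda_i}\geq\rho_j\binom{d-i+j}{j}\qquad\text{for }0\le j\le i\le d.
\end{equation}
For $j\geq1$ this also holds when $i=d+1$, as both sides are then zero.

\emph{Step 3: counting in one degree.} Fix $1\le j\le r\le d$ and put
\[
W_{j,r}=\ker\big(V_j\to V_j|_{\Lambda_{r+1}}\big),\qquad W'_{j,r}=\sum_{i=j}^r\xi_i\cdot V_{j-1}|_{\Lambda_j}.
\]
By \eqref{eq.mult}, $W'_{j,r}$ is contained both in $W_{j,r}$ and in $\ini_j(Q_r\cap N_j)$. By \eqref{eq.density}, $\dim W_{j,r}\le\rho_jc_{j,r}$.

To bound $W'_{j,r}$ from below, add its summands one at a time. The summands of index less than $i$ restrict to zero on $\Lambda_i$, whereas $\xi_i$ acts injectively on $\cE|_{\Lambda_i}$. So the $i$-th summand increases the dimension by at least $\dim V_{j-1}|_{\Lambda_i}$. By \eqref{eq.density} and \eqref{eq.c}, $\dim W'_{j,r}\geq\rho_{j-1}c_{j,r}$. Setting $\gamma_j=\rho_j-\rho_{j-1}$, we conclude that
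\begin{equation}\label{eq.onedegree}
0\le\dim W_{j,r}/W'_{j,r}\le\gamma_j\,c_{j,r}.
\end{equation}
In particular $\gamma_j\geq0$, and $\sum_j\gamma_j=\rho_d-\rho_0\le e-1$.

\emph{Step 4: summing over degrees.} Let $z\in\widetilde Q_r\cap N_j$ with $1\le j\le r+1$, and write locally $z=t^jm+\kappa$ as above. Some power of $t$ multiplies $z$ into $Q_r$. Both $Q_r$ and the stalk of $\cK_{j-1}$ lie in $(\xi_1,\dots,\xi_r)M$. So \eqref{eq.regular} gives $m\in(\xi_1,\dots,\xi_r)M$.

If $j\le r$, this says that $\ini_j(z)\in W_{j,r}$. If $j=r+1$, it says that $z$ is a section of $\cK_r$, and then $z\in Q_r$ by Lemma \ref{lem.skoda}. Thus $\widetilde Q_r\cap N_{r+1}=Q_r\cap N_{r+1}$. As $Q_r\subseteq\widetilde Q_r\subseteq N_1$, we get
\[
\ell(\widetilde Q_r/Q_r)=\sum_{j=1}^r\dim\frac{\ini_j(\widetilde Q_r\cap N_j)}{\ini_j(Q_r\cap N_j)}\le\sum_{j=1}^r\dim W_{j,r}/W'_{j,r}.
\]
Now apply \eqref{eq.onedegree}.
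\end{proof}

\subsection{Koszul homology and Abhyankar's inequality}

We pass from Theorem \ref{thm.sections} to Koszul homology by the usual estimate in terms of annihilator numbers, as in \cite{CHH04}.

\begin{theorem}\label{thm.koszul}
Let $R$ be an equidimensional Du Bois or $F$-pure local ring of dimension $d\geq1$, and let $\underline x$ be a system of parameters of multiplicity $e$. Then $\ell(R/(\underline x))\le1+\midd(e-1)$, and
\[
\ell\big(H_i(\underline x;R)\big)\le(e-1)\max_{1\le j\le d}\binom{i+j-1}{i}\binom d{i+j}\qquad\text{for }i\geq1.
\]
\end{theorem}

\begin{proof}
We pass to Setting \ref{setting} with $\q=(\underline x)$. The Koszul homology does not depend on the choice of minimal generators of $\q$, so we may take $\underline x$ to be a general basis of $U$. The first assertion is the case $r=d$ of Theorem \ref{thm.sections}.

The complement $B\setminus\bP$ is the punctured spectrum of $P$, and there $\cM$ is the sheaf associated to $R$. So \eqref{eq.regular} shows that the kernel of $x_{r+1}$ on $R/Q_r$ lies in $H^0_\m(R/Q_r)$. Let $a_r$ be the length of this kernel. Then $a_0=0$ and $a_r\le\sum_{j\le r}\gamma_jc_{j,r}$.

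Put $h_{i,r}=\ell(H_i(x_1,\dots,x_r;R))$ for $i\geq1$. The long exact sequence of Koszul homology gives
\[
h_{1,r+1}\le h_{1,r}+a_r,\qquad h_{i,r+1}\le h_{i,r}+h_{i-1,r}\quad(i\geq2).
\]
By induction,
\[
h_{i,d}\le\sum_{r=0}^{d-1}\binom{d-r-1}{i-1}a_r\le\sum_{j=1}^d\gamma_j\sum_{r=j}^{d-1}\binom{d-r-1}{i-1}c_{j,r}.
\]
Insert the second expression in \eqref{eq.c} and sum over $r$ first. The inner sum becomes
\[
\sum_{u=1}^{d-j}\binom{u+j-1}{j-1}\binom ui=\binom{i+j-1}{i}\sum_{u=1}^{d-j}\binom{u+j-1}{i+j-1}=\binom{i+j-1}{i}\binom d{i+j}.
\]
Since $\gamma_j\geq0$ and $\sum_j\gamma_j\le e-1$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor.abhyankar}
With $R$ as in Theorem \ref{thm.koszul}, every $\m$-primary ideal $I$ satisfies
\[
\ell(R/I)+\mu(I)\le d+1+\midd\,\big(e(I)-1\big).
\]
\end{corollary}

\begin{proof}
We may assume that the residue field is infinite. Then $I$ has a reduction $\q$ that is a parameter ideal, and $e(\q)=e(I)$. Since $\mu(I)\le d+\ell(I/\q)$, we have $\ell(R/I)+\mu(I)\le d+\ell(R/\q)$. Apply Theorem \ref{thm.koszul}.
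\end{proof}

\subsection{Sharpness}

The extremal rings are obtained by gluing copies of affine space.

\begin{example}\label{ex.sharp}
Let $k=\mathbb C$ or $\mathbb F_p$, and let $(S,\n)$ be the localization of $k[x_1,\dots,x_d]$ at the origin. For a nonzero ideal $J\subseteq\n$ and $e\geq1$, put
\[
R=\{(f_1,\dots,f_e)\in S^e: f_1\equiv\dots\equiv f_e \bmod J\}.
\]
This is a reduced equidimensional local ring, and $R=S\oplus J^{\oplus(e-1)}$ as an $S$-module. Its maximal ideal is $\m=\n\oplus J^{\oplus(e-1)}$, and $\m^2=\n^2\oplus(\n J)^{\oplus(e-1)}=\n\m$. Hence $(\underline x)R$ is a reduction of $\m$, and
\[
e(R)=e,\qquad\edim R=d+(e-1)\mu(J),\qquad H_i(\underline x;R)=\Tor^S_i\big(S\oplus J^{\oplus(e-1)},k\big).
\]

Now let $J$ be generated by all squarefree monomials of degree $j$, where $1\le j\le d$. In characteristic $p$, the standard monomial splitting of Frobenius on $S$ preserves $J$. Applied in each coordinate, it shows that $R$ is $F$-pure. Over $\mathbb C$, a union of coordinate subspaces is Du Bois, by \eqref{eq.triangle} and induction on the number of components. So $S/J$ is Du Bois. Comparing the exact sequence
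\[
0\to R\to S^e\oplus S/J\to(S/J)^e\to0
\]
with the triangle \eqref{eq.triangle} for the normalization shows that $R$ is Du Bois.

The Betti numbers of $J$ are $\dim_k\Tor_i^S(J,k)=\binom{i+j-1}{i}\binom d{i+j}$; see \cite{AHH98}. So each bound in Theorem \ref{thm.koszul} is attained for a suitable $j$. For $j=\lceil d/2\rceil$, equality holds in Corollary \ref{cor.abhyankar} both for $I=\m$ and for $I=(\underline x)R$. Letting $e\to\infty$ shows that $\midd$ is the supremum of $\ell(R/I)/e(I)$ over all our rings of dimension $d$.
\end{example}

\begin{remark}
The hypotheses cannot simply be dropped. In Example \ref{ex.sharp} take $k=\mathbb C$, $d=3$ and $e=2$, and let $J$ be the ideal of many general lines through the origin. The resulting rings are seminormal of multiplicity two, and their embedding dimension is unbounded. Equidimensionality is needed as well. The union of a coordinate plane with any number of further coordinate axes is Du Bois and has multiplicity one.
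\end{remark}

\section{Finiteness of Hilbert functions}

For an ideal $I$ of finite colength in a local ring $A$, write $h_{A}(n)=\ell(I^n/I^{n+1})$. We use the same notation for quotients of $A$, with the extended ideal. We order these functions pointwise. We will use Maclagan's theorem that every infinite set of monomial ideals in a polynomial ring in finitely many variables contains two comparable ideals \cite{Mac01}.

\begin{lemma}\label{lem.chain}
Fix $b$ and $m$. Every infinite set of functions $h_A$, coming from pairs $(A,I)$ with $\ell(A/I)\le b$ and $\mu(I)\le m$, contains an infinite strictly increasing chain.
\end{lemma}

\begin{proof}
The ring $\gr_I(A)$ is a quotient of $(A/I)[T_1,\dots,T_m]$. A composition series of $A/I$ induces a filtration of $\gr_I(A)$. Its quotients are cyclic graded modules, generated in degree zero, over the polynomial ring in $T_1,\dots,T_m$ over the residue field. Passing to initial ideals, we write $h_A$ as the sum of the Hilbert functions of the quotients by $b$ monomial ideals, where the unit ideal is allowed. These Hilbert functions do not depend on the field.

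Maclagan's theorem, the ascending chain condition and Ramsey's theorem together show that every infinite sequence of monomial ideals has an infinite weakly decreasing subsequence. Start with a sequence of distinct functions and apply this $b$ times.
\end{proof}

\begin{theorem}\label{thm.finite}
Fix $d,e\geq1$. Only finitely many functions $n\mapsto\ell(I^n/I^{n+1})$ arise from pairs $(R,I)$ in which $(R,\m)$ is an equidimensional Du Bois or $F$-pure local ring of dimension $d$ and $I$ is an $\m$-primary ideal with $e(I)\le e$.
\end{theorem}

\begin{proof}
Put $b=1+\midd(e-1)$. Given $(R,I)$, pass to Setting \ref{setting} with $\q$ a reduction of $I$, and choose a general basis $x_1,\dots,x_d$ of $U$. Put
\[
A_r=R/(Q_r:\m^\infty)\quad(0\le r\le d),\qquad C_{r+1}=A_r/x_{r+1}A_r\quad(0\le r<d).
\]
Thus $A_0=R$ and $A_d=0$. By Theorem \ref{thm.sections} we have $\ell(R/\q)\le b$, so $\ell(R/I)\le b$ and $\mu(I)\le d+b$. Lemma \ref{lem.chain} therefore applies to all of these rings.

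We record two facts for $0\le r<d$. First, the kernel of $C_{r+1}\to A_{r+1}$ is a quotient of $H^0_\m(R/Q_{r+1})$, so it has length at most $b$ by Theorem \ref{thm.sections}. Hence
\begin{equation}\label{eq.first}
h_{C_{r+1}}\geq h_{A_{r+1}}\qquad\text{and}\qquad\sum_{n\geq0}\big(h_{C_{r+1}}(n)-h_{A_{r+1}}(n)\big)\le b.
\end{equation}
Second, $A_r$ has positive depth and $U$ generates a reduction of $IA_r$. So the general element $x=x_{r+1}$ of $U$ is a nonzerodivisor on $A_r$ that is superficial for $IA_r$. This means that $I^{n+1}A_r:x=I^nA_r$ for $n\gg0$; see \cite[Section 8.5]{HS06}. The exact sequence
\[
0\to\frac{I^{n+1}A_r:x}{I^nA_r}\to\frac{A_r}{I^nA_r}\xrightarrow{\ x\ }\frac{A_r}{I^{n+1}A_r}\to\frac{C_{r+1}}{I^{n+1}C_{r+1}}\to0
\]
then gives
\begin{equation}\label{eq.second}
h_{A_r}(n)\le\sum_{i\le n}h_{C_{r+1}}(i)\quad\text{for all }n,\quad\text{with equality for }n\gg0.
\end{equation}

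We now prove by descending induction on $r$ that only finitely many functions $h_{A_r}$ occur as $(R,I)$ varies. This is clear for $r=d$. Assume it for $r+1$.

Suppose that infinitely many functions $h_{C_{r+1}}$ occur. Then infinitely many occur with the same $h_{A_{r+1}}$, and by Lemma \ref{lem.chain} these contain an infinite strictly increasing chain. Along this chain the sum in \eqref{eq.first} increases strictly, which is impossible. So only finitely many $h_{C_{r+1}}$ occur.

Suppose next that infinitely many functions $h_{A_r}$ occur. In the same way we find an infinite strictly increasing chain of them with the same $h_{C_{r+1}}$. By \eqref{eq.second}, all members of the chain are bounded above by one function, and the first member differs from that function at only finitely many $n$. This is again impossible. The induction is complete, and the case $r=0$ is the theorem.
\end{proof}

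\begin{corollary}
The tangent cones of equidimensional Du Bois or $F$-pure local rings of given dimension and multiplicity have only finitely many graded Betti tables. In particular, their Castelnuovo--Mumford regularity and the degrees of their defining equations are bounded. This applies to all log canonical singularities over $\mathbb C$ of given dimension and multiplicity.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.finite}, the rings $\gr_\m(R)$ have finitely many Hilbert functions. The graded Betti numbers of a homogeneous ideal are at most those of the lexicographic ideal with the same Hilbert function \cite{Par96}, and the latter do not depend on the field. Log canonical singularities are normal, and they are Du Bois by \cite{KK10}.
\end{proof}

\begin{remark}
Our proof of Theorem \ref{thm.finite} gives no explicit bound on the number of Hilbert functions. For $e\geq2$ the rings of Example \ref{ex.sharp} are not normal, so we do not claim that the constants in Theorems B and C are optimal within the smaller class of log canonical singularities. We also do not know whether Theorem A holds for $F$-injective rings.
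\end{remark}

\end{document}
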